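\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Static Brown-York Mass of Tori]{A Short Proof of Positivity for the Static Brown-York Mass of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alaee, Hung, and Khuri extended the Shi-Tam comparison theorem to convex tori in a Kottler manifold. We give a shorter, self-contained proof of their result, including the rigidity statement and the Penrose-type inequality. An explicit linear interpolation moves the torus outward through convex surfaces until it is exactly flat, and the quasi-local mass of a flat leaf can be compared directly with the boundary term of a level set identity. Neither a mass at infinity nor a positive mass theorem is used.
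\end{abstract}

\maketitle

\section{Introduction}

How much mean curvature can the boundary of a compact manifold carry when the scalar curvature is bounded below? This question was raised by Gromov \cite{Gromov}, and general upper bounds may be found in \cite{Baer,FHH,SWW}. The model for a sharp answer is the theorem of Shi-Tam \cite{ShiTam}, which gives positivity of the Brown-York mass for spheres of positive Gauss and mean curvature. Its counterpart for tori is due to Alaee-Hung-Khuri \cite{AHK}, and our purpose is to simplify the proof.

The reference space is the \textit{Kottler manifold} $M_k=(\mathbb{R}\times T^2,\,b=ds^2+e^{2s}\sigma)$, with $\sigma$ flat. It has constant curvature $-1$, and its static potential $V=e^s$ satisfies $\nabla^2V=Vb$. An isometric embedding of a torus $\Sigma$ into $M_k$ is \textit{graphical} if its image has the form $\Sigma_0=\{s=v(\theta)\}$ with $v\in C^\infty(T^2)$. If $\Sigma$ is also a boundary component of a 3-manifold $(\Omega,g)$, its \textit{static Brown-York mass} is
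\begin{equation}
m^S_{BY}(\Sigma)=\frac{1}{8\pi}\int_\Sigma V(H_0-H)\,dA,
\end{equation}
where $H$ is the outward mean curvature in $\Omega$, and $H_0$ is the mean curvature of $\Sigma_0$ in the direction of increasing $s$. The \textit{homotopy condition} with respect to $\Sigma$ asks for a continuous map $\rho:\Omega\to\Sigma$ whose restriction to $\Sigma$ is homotopic to the identity. Finally, solutions of $\Delta u=3|\nabla u|$ are called \textit{spacetime harmonic} \cite{HKK}.

\begin{theorem}[Alaee-Hung-Khuri]\label{thm:main}
Let $(\Omega,g)$ be a smooth, compact, connected, orientable Riemannian 3-manifold with $R\geq-6$ and $\partial\Omega=\Sigma\sqcup\Sigma_h$. Suppose that $H_2(\Omega,\Sigma_h;\mathbb{Z})=0$ and that the homotopy condition holds with respect to $\Sigma$. Let $\Sigma$ be a torus with Gauss curvature $K>-1$, outward mean curvature $H>0$, and a graphical isometric embedding into $M_k$. Along $\Sigma_h$, let $H$ denote the mean curvature for the inner unit normal $\upsilon$.
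\begin{enumerate}
\item If $\Sigma_h\neq\varnothing$ and $H\leq2$ on $\Sigma_h$, then $m^S_{BY}(\Sigma)\geq0$.
\item This remains true if $\Sigma_h$ has further components of genus zero on which $H\leq-2$.
\item If $m^S_{BY}(\Sigma)=0$ in either case, then $\Sigma_h$ is connected and $(\Omega,g)$ is isometric to a region $\{s_0\leq s\leq v\}$ of $M_k$.
\item If $\Sigma_h$ is minimal and $\Sigma_h^1$ is its component of least area, then
\begin{equation}
m^S_{BY}(\Sigma)\geq\mathcal{C}\frac{|\Sigma_h^1|}{16\pi},\qquad \mathcal{C}=4\min_{\Sigma_h}\partial_\upsilon u_0>0.
\end{equation}
Here $u_0$ is the unique spacetime harmonic function, on $\Omega$ together with the extension of Section \ref{sec:ext}, that vanishes on $\Sigma_h$ and equals $V+O(1)$ at infinity.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{AHK} leaves the function in (4) unspecified. The proof there normalizes it by its growth in a Bartnik-Shi-Tam extension, and we do the same. The two extensions are built on different foliations, so the numerical values of $\mathcal{C}$ need not coincide.
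\end{remark}

The original proof extends $\Omega$ along the unit normal flow of $\Sigma_0$, whose leaves in general never become flat. It therefore requires estimates of all orders and convergence for that flow, an asymptotic expansion of the extended metric, and convergence of the quasi-local mass to a mass at infinity. It ends by quoting a positive mass theorem with corners, assembled from \cite{AHK22} and \cite{Tsang}.

We avoid these steps by changing the foliation. A graph $s=v$ is strictly convex exactly when $\sigma+\frac12\nabla_\sigma^2e^{-2v}>0$, as is familiar from the upper half-space model. This condition survives linear interpolation between $e^{-2v}$ and a constant, so an explicit convex foliation carries $\Sigma_0$ to the flat tori $\{s=L\}$. On such a torus the mass integral is $\int(2-H)V$, while the level set identity for a spacetime harmonic function has boundary term $\int(2-H)|\nabla u|$. The barriers $\cosh s$ and $\sinh s$ show that these differ by $O(e^{-L})$, and the theorem follows.

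The remaining ideas are known, although we include their proofs. The pairing of an extension with spacetime harmonic functions is retained from \cite{AHK}. The extension goes back to Bartnik \cite{Bartnik} and Shi-Tam \cite{ShiTam}, with general lapse treated by Eichmair-Miao-Wang \cite{EMW} and weighted monotonicity by Lu-Miao \cite{LuMiao}. Extensions of flat tori were studied by Wang \cite{Wang}, who also deforms a general torus to a flat one following \cite{SWW}, at the cost of a non-sharp constant. The corner is smoothed as in Miao \cite{Miao}. The level set identity and the choice of boundary values come from Stern \cite{Stern} and Hirsch-Kazaras-Khuri \cite{HKK}, and were combined with radial barriers on toroidal ends in \cite{AHK22}. We take for granted only standard elliptic and parabolic theory, Sard's theorem for Sobolev functions, and Poincar\'e-Lefschetz duality.

The foliation is written down in Section \ref{sec:fol}, and the extension is constructed in Section \ref{sec:ext}. Section \ref{sec:level} contains the level set inequality, and Theorem \ref{thm:main} is deduced in Section \ref{sec:proof}.

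\section{A Convex Foliation With Flat Leaves}\label{sec:fol}

We begin by foliating the region $\Omega_+=\{s\geq v\}\subset M_k$. Graphs are oriented by the unit normal $\nu$ along which $s$ increases, so that $\partial_\nu V>0$.

\begin{prop}\label{prop:fol}
The region $\Omega_+$ is smoothly foliated by graphs $\{\Sigma_t\}_{t\geq0}$ with positive definite second fundamental form, starting from $\Sigma_0$, such that $\Sigma_t=\{s=t+\max v\}$ for $t\geq1$.
\end{prop}

\begin{proof}
Set $\varphi=e^{-2v}$. The second fundamental form of the graph of $v$ is a positive multiple of
\begin{equation}\label{eq:sff}
\nabla^2(s-v)\big|_{T\Sigma_0}=e^{2v}\sigma+2\,dv\otimes dv-\nabla_\sigma^2v=e^{2v}\left(\sigma+\tfrac12\nabla_\sigma^2\varphi\right).
\end{equation}
By the Gauss equation the product of the principal curvatures is $K+1>0$, so this form is definite. It is positive where $\varphi$ attains its minimum $a>0$, and hence everywhere. Choose a smooth nonincreasing function $\chi$ on $[0,\infty)$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$, and define
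\begin{equation}
\Sigma_t=\{e^{-2s}=\varphi_t\},\qquad \varphi_t=e^{-2t}\big(a+\chi(t)(\varphi-a)\big).
\end{equation}
Since $\partial_t\varphi_t<0$ and $\varphi_t\to0$, these graphs foliate $\Omega_+$. The form $\sigma+\frac12\nabla^2_\sigma\varphi_t$ is a convex combination of $\sigma$ and $\sigma+\frac12\nabla_\sigma^2\varphi$, so it is positive definite. Now apply \eqref{eq:sff} to $\Sigma_t$.
\end{proof}

Following orthogonal trajectories, we may write $b=f^2dt^2+\gamma_t$ on $\Omega_+\cong[0,\infty)\times\Sigma$, with $f>0$. Let $H_t>0$ and $G_t>0$ be the sum and the product of the principal curvatures of $\Sigma_t$, and let $\Delta_t$ be its Laplacian. For $t\geq1$ we have $f=1$, $H_t=2$, $G_t=1$, and $\gamma_t=e^{2s}\sigma$.

\section{A Bartnik-Shi-Tam Extension}\label{sec:ext}

Next we alter the lapse of $b$ so that $\Omega_+$ can be attached to $\Omega$ with matching mean curvature. For a positive function $w$, consider $g_+=w^2f^2dt^2+\gamma_t$. In this metric $\Sigma_t$ has Gauss curvature $G_t-1$, mean curvature $H_t/w$, and second fundamental form of squared norm $(H_t^2-2G_t)/w^2$. By the variation formula for mean curvature and the Gauss equation, $R_{g_+}=-6$ holds if and only if
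\begin{equation}\label{eq:var}
\partial_t\left(\frac{H_t}{w}\right)=-\Delta_t(fw)+(G_t+2)fw-(H_t^2-G_t)\frac{f}{w}.
\end{equation}
In particular, $w\equiv1$ is a solution.

\begin{lemma}\label{lem:ext}
Equation \eqref{eq:var} has a smooth positive solution on $\Omega_+$ with $w=H_0/H$ on $\Sigma_0$, and
\begin{equation}\label{eq:decay}
|w-1|+|\partial_sw|=O(e^{-3s})\qquad\text{as }s\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
In terms of $\eta=fw$ the equation reads
\begin{equation}
fH_t\,\partial_t\eta=\eta^2\Delta_t\eta-(G_t+2)\eta^3+\left[\partial_t(fH_t)+(H_t^2-G_t)f^2\right]\eta.
\end{equation}
This is parabolic, so a positive solution exists for a short time. On any bounded time interval, large constants are supersolutions, and $\varepsilon e^{-Ct}$ is a subsolution for $0<\varepsilon\leq1$ and $C$ large. The equation thus remains uniformly parabolic there. The interior H\"older estimate of Krylov-Safonov \cite{KS} and Schauder estimates then bound all derivatives, and the solution exists for all time.

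For $t\geq1$ the equation becomes
\begin{equation}
2\,\partial_sw=w^2e^{-2s}\Delta_\sigma w-3w(w+1)(w-1).
\end{equation}
Comparison with the solutions $(1+ce^{-3s})^{-1/2}$ gives $w-1=O(e^{-3s})$. Now lift to $[L-1,L]\times\mathbb{R}^2$ and use the coordinates $x=e^L\theta$. Then $w-1$ solves a homogeneous linear parabolic equation whose ellipticity and coefficient bounds do not depend on $L$. The same interior estimates, on unit balls, bound $|\partial_sw|$ at $s=L$ by $C\sup_{[L-1,L]\times\mathbb{R}^2}|w-1|$.
\end{proof}

\begin{prop}\label{prop:mono}
The function $\mu(t)=\int_{\Sigma_t}VH_t(1-w^{-1})\,dA$ is nonincreasing, and $\mu(0)=8\pi m^S_{BY}(\Sigma)$. It is constant only if $w\equiv1$.
\end{prop}

\begin{proof}
We have $\partial_tV=f\partial_\nu V$, $\partial_t\,dA=fH_t\,dA$, and $\Delta_tV=2V-H_t\partial_\nu V$. Using \eqref{eq:var} and integrating by parts,
\begin{equation}
\frac{d}{dt}\int_{\Sigma_t}\frac{VH_t}{w}\,dA=\int_{\Sigma_t}f\left(w+\frac1w\right)\left(H_t\partial_\nu V+G_tV\right)dA.
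\end{equation}
Subtracting this from the same formula for $w\equiv1$ yields
\[
\mu'(t)=-\int_{\Sigma_t}f\,\frac{(w-1)^2}{w}\left(H_t\partial_\nu V+G_tV\right)dA,
\]
and the last factor is positive.
\end{proof}

Let $M=\Omega\cup_\Sigma\Omega_+$, with the smooth structure defined by Gaussian coordinates on the two sides of $\Sigma$. We continue to write $g$ for the Lipschitz metric given by $g$ on $\Omega$ and $g_+$ on $\Omega_+$.

\begin{lemma}\label{lem:smooth}
There are smooth metrics $g_\delta$ on $M$, equal to $g$ outside a fixed small collar of $\Sigma$, which are uniformly Lipschitz and have uniformly bounded scalar curvature. As $\delta\to0$ they converge to $g$ uniformly on $M$, and locally smoothly on $M\setminus\Sigma$.
\end{lemma}

\begin{proof}
Write $g=dr^2+\gamma(r)$ near $\Sigma=\{r=0\}$, and let $B$ be the jump of $\partial_r\gamma$ at $r=0$. The two mean curvatures agree, so $\mathrm{tr}_{\gamma(0)}B=0$. Replace $\gamma$ by $\gamma^\delta=\gamma+\zeta(r)(\phi_\delta*\gamma-\gamma)$, where $\phi_\delta$ is a standard mollifier in $r$ and $\zeta$ is a fixed cutoff equal to $1$ near $0$. Only the curvature bound needs comment. First derivatives and tangential second derivatives of $\gamma^\delta$ are bounded, while $\partial_r^2\gamma^\delta=\phi_\delta(r)B+O(1)$. Hence
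\[
R_{g_\delta}=-\mathrm{tr}_{\gamma^\delta}\,\partial_r^2\gamma^\delta+O(1)=-\phi_\delta(r)\,\mathrm{tr}_{\gamma^\delta}B+O(1).
\]
This is bounded, since $\phi_\delta=O(\delta^{-1})$ and $\gamma^\delta=\gamma(0)+O(\delta)$ on the support of $\phi_\delta$.
\end{proof}

\section{Level Sets of Spacetime Harmonic Functions}\label{sec:level}

This section takes place on the compact manifold $M_L=\Omega\cup\{v\leq s\leq L\}$, with $L$ large, equipped with an arbitrary smooth metric. Its boundary consists of $\Sigma_h$ and the torus $S_L=\{s=L\}$, whose mean curvature is taken with respect to the outer normal.

The homotopy condition is used only to see that $\Sigma_h$ has a component $N_0$ of positive genus. Indeed, the degrees of $\rho$ on the components of $\partial\Omega$ sum to zero, the degree on $\Sigma$ is one, and every map from a sphere to a torus has degree zero. Denote the other components of $\Sigma_h$, if any, by $N_1,\dots,N_\ell$.

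A spacetime harmonic function, or the difference of two, solves a linear equation $\Delta z=\langle X,\nabla z\rangle$ with $|X|\leq3$. The comparison principle, the strong maximum principle, the Hopf lemma, and $W^{2,p}$ estimates \cite{GT} are therefore available. These estimates hold uniformly for $\Delta u=3\lambda|\nabla u|$, $\lambda\in[0,1]$. By the Leray-Schauder theorem, each choice of constants on the boundary components is thus attained by a unique solution, which depends continuously in $C^1$ on the constants. Solutions lie in $C^{2,\alpha}(M_L)$. They are smooth where $\nabla u\neq0$, and since $|\nabla u|$ is Lipschitz they belong to $W^{3,p}_{loc}$ for all $p<\infty$.

\begin{lemma}\label{lem:u}
There is a spacetime harmonic function $u:M_L\to[0,e^L]$, constant on each boundary component, such that
\begin{equation}\label{eq:bc}
u|_{S_L}=e^L,\qquad u|_{N_0}=0,\qquad \partial_\upsilon u\geq0\ \text{ on }\Sigma_h,\qquad \min_{N_i}\partial_\upsilon u=0\ \text{ for }i\geq1.
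\end{equation}
No component of a regular level set in the interior of $M_L$ is a sphere.
\end{lemma}

\begin{proof}
For $c\in[0,e^L]^\ell$, let $u_c$ be the solution with values $e^L$ on $S_L$, $0$ on $N_0$, and $c_i$ on $N_i$. The set of $c$ for which $\partial_\upsilon u_c\geq0$ on $\Sigma_h$ is compact and contains $0$. Choose $c$ in this set maximizing $\sum c_i$, and put $u=u_c$. Suppose that $\partial_\upsilon u>0$ on all of $N_i$ for some $i\geq1$. Then $c_i<e^L$, and a small increase of $c_i$ preserves this strict inequality. By comparison, the increase does not lower $\partial_\upsilon u$ on the other components of $\Sigma_h$. This contradicts maximality and proves \eqref{eq:bc}.

Suppose now that a sphere $S$ is an interior component of a regular level set. With integer coefficients, duality gives $H^1(M_L,S_L)\cong H_2(M_L,\Sigma_h)\cong H_2(\Omega,\Sigma_h)=0$. Hence the restriction $H^1(M_L)\to H^1(S_L)$ is injective. Intersection with $S$ defines a class in its kernel, so $S$ separates $M_L$ into compact domains $D$ and $D'$, with $S_L\subset D'$. By Mayer-Vietoris $H^1(M_L)\cong H^1(D)\oplus H^1(D')$. The first summand also lies in the kernel, so $H^1(D)=0$. The first Betti number of a compact orientable 3-manifold is at least the total genus of its boundary \cite[Lemma 3.5]{Hatcher}, and therefore $N_0\not\subset D$.

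Since $u$ is constant on $S$ but not on $D$, its maximum or its minimum over $D$ is attained along some $N_i\subset D$, with $i\geq1$. The Hopf lemma then gives $\partial_\upsilon u\neq0$ at every point of $N_i$, contrary to \eqref{eq:bc}.
\end{proof}

\begin{prop}\label{prop:int}
Let $u$ be as in Lemma \ref{lem:u}, and set $q=|\nabla u|$ and $P=\nabla^2u-qg$. Then
\begin{equation}\label{eq:int}
\frac12\int_{\{q>0\}}\left(\frac{|P|^2}{q}+(R+6)q\right)+\int_{\Sigma_h}(2-H)q\leq\int_{S_L}(2-H)q.
\end{equation}
\end{prop}

\begin{proof}
Where $q>0$, put $n=\nabla u/q$ and $u_{nn}=\nabla^2u(n,n)=\partial_nq$. The Bochner formula reads
\begin{equation}\label{eq:bochner}
\Delta q=\frac{|\nabla^2u|^2-|\nabla q|^2}{q}+q\,\mathrm{Ric}(n,n)+3u_{nn},
\end{equation}
which shows that $\Delta q$ is bounded below on $\{q>0\}$. The second fundamental form $A$ and Gauss curvature $K$ of the level sets satisfy
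\begin{gather*}
q\,\mathrm{tr}A=3q-u_{nn},\qquad q^2|A|^2=|\nabla^2u|^2-2|\nabla q|^2+u_{nn}^2,\\
2\,\mathrm{Ric}(n,n)=R-2K+(\mathrm{tr}A)^2-|A|^2.
\end{gather*}
Substituting these into \eqref{eq:bochner}, and noting that $|P|^2=|\nabla^2u|^2-3q^2$, we obtain
\begin{equation}\label{eq:stern}
\Delta q-3q=\frac{|P|^2}{2q}+\frac{q}{2}\,(R+6-2K).
\end{equation}

Let $\beta_\varepsilon$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[\varepsilon,\infty)$. Then $\beta_\varepsilon(q)\Delta q\leq\mathrm{div}(\beta_\varepsilon(q)\nabla q)$. At boundary points with $q>0$, the vector $n$ is the outer normal on $S_L$ and equals $\upsilon$ on $\Sigma_h$, so that $\partial_nq=(3-H)q$. Integrating and letting $\varepsilon\to0$, Fatou's lemma shows that $\Delta q$ is integrable on $\{q>0\}$, with
\[
\int_{\{q>0\}}\Delta q\leq\int_{S_L}(3-H)q-\int_{\Sigma_h}(3-H)q.
\]
Subtracting the identity $\int_{M_L}3q=\int_{M_L}\Delta u=\int_{S_L}q-\int_{\Sigma_h}q$ gives
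\begin{equation}\label{eq:flux}
\int_{\{q>0\}}(\Delta q-3q)\leq\int_{S_L}(2-H)q-\int_{\Sigma_h}(2-H)q.
\end{equation}

The critical values of a real function of class $W^{3,p}_{loc}$, $p>3$, on a 3-manifold have measure zero \cite{Figalli}. Almost every level set is therefore a smooth closed orientable surface in the interior. It has no spherical components by Lemma \ref{lem:u}, so $\int K\leq0$ on it by Gauss-Bonnet. Inequality \eqref{eq:int} now follows from \eqref{eq:stern}, \eqref{eq:flux}, and the coarea formula.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to compare the right side of \eqref{eq:int} with $\mu$. All four parts of the theorem will be read off from the resulting inequality.

\begin{prop}\label{prop:main}
There is a spacetime harmonic function $u\geq0$ on $(M,g)$, of class $W^{2,p}_{loc}$ for all $p<\infty$, with $u=V+O(1)$ at infinity. It is constant on each $N_i$, vanishes on $N_0$, has a critical point on each $N_i$ with $i\geq1$, and has $\partial_\upsilon u\geq0$ on $\Sigma_h$. Moreover,
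\begin{equation}\label{eq:main}
\int_{\{q>0\}\setminus\Sigma}\frac{|P|^2}{2q}+\int_{\Sigma_h}(2-H)\,\partial_\upsilon u\leq\lim_{t\to\infty}\mu(t)\leq8\pi m^S_{BY}(\Sigma).
\end{equation}
\end{prop}

\begin{proof}
Let $u_L$ be given by Lemma \ref{lem:u} on $(M_L,g_{1/L})$. For large $s$ all of these metrics equal $w^2ds^2+e^{2s}\sigma$, and an increasing function $F(s)$ satisfies
\[
w^2\left(\Delta F-3|\nabla F|\right)=F''-F'-\left(w^{-1}\partial_sw+3(w-1)\right)F'.
\]
By \eqref{eq:decay} the right side is $e^{-s}+O(e^{-2s})$ for $F=\cosh s$, and $-e^{-s}+O(e^{-2s})$ for $F=\sinh s$. These functions are thus a subsolution and a supersolution on $\{s\geq s_1\}$, for some $s_1>0$ independent of $L$. With $a_L=\max_{S_{s_1}}u_L\leq e^L$, comparison on $\{s_1\leq s\leq L\}$ yields
\begin{equation}\label{eq:barrier}
e^L\,\frac{\cosh s-\cosh s_1}{\cosh L-\cosh s_1}\leq u_L\leq a_L+(e^L-a_L)\,\frac{\sinh s-\sinh s_1}{\sinh L-\sinh s_1}.
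\end{equation}
In particular $e^s-C\leq u_L\leq a_L+e^s+C$ there. On $M_{s_1}$ we have $0\leq u_L\leq a_L$, because a larger maximum would occur on $\Sigma_h$ and force $\partial_\upsilon u_L<0$.

Since the metrics $g_{1/L}$ are uniformly Lipschitz, locally bounded multiples of the $u_L$ are bounded in $W^{2,p}_{loc}(M)$, up to the boundary. They subconverge in $C^1_{loc}(M)$ and $C^2_{loc}(M\setminus\Sigma)$ to a $W^{2,p}_{loc}$ solution for $g$, to which the strong maximum principle still applies \cite[Theorem 9.6]{GT}. If $a_L\to\infty$ along a sequence, then $u_L/a_L$ subconverges to a solution that vanishes on $N_0$ and attains an interior maximum $1$ on $S_{s_1}$, which is impossible. Hence $a_L$ is bounded, and $u_L$ subconverges to a function $u$ with the stated growth and boundary behavior.

Both inequalities in \eqref{eq:barrier} are equalities on $S_L$, and both barriers have $s$-derivative $e^L+O(1)$ there. Therefore $|\nabla u_L|=w^{-1}\partial_su_L=V+O(1)$ on $S_L$. This torus is the leaf $\Sigma_{L-\max v}$. It has area $O(e^{2L})$, and $2-H=2(1-w^{-1})=O(e^{-3L})$ on it, so that
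\begin{equation}
\int_{S_L}(2-H)|\nabla u_L|=\mu(L-\max v)+O(e^{-L}).
\end{equation}
By Lemma \ref{lem:smooth}, the negative part of $R_{g_{1/L}}+6$ is uniformly bounded, is supported in a fixed compact set, and tends to zero almost everywhere. Its contribution to \eqref{eq:int} thus vanishes in the limit. Fatou's lemma and Proposition \ref{prop:mono} now give \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (1) and (2) we have $H\leq2$ on all of $\Sigma_h$, so both statements follow from \eqref{eq:main}.

For (3), suppose that the mass vanishes. Then \eqref{eq:main} forces $\mu\equiv0$, so that $g=b$ on $\Omega_+$ by Proposition \ref{prop:mono}. It also forces $P=0$, and hence $\nabla q=\nabla u$, on $\{q>0\}\setminus\Sigma$. By continuity $q-u$ is locally constant on $\{q>0\}$, a set which contains $N_0$ by the Hopf lemma. On its component containing $N_0$ we thus have $q=u+e^{s_0}\geq e^{s_0}$ for some $s_0\in\mathbb{R}$. This component is therefore closed, and equals $M$. Since $u$ has no critical points, $\Sigma_h=N_0$. The function $U=u+e^{s_0}\in C^1(M)$ satisfies
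\begin{equation}\label{eq:U}
|\nabla U|=U,\qquad\nabla^2U=Ug
\end{equation}
away from $\Sigma$, and the second equation shows that it is smooth up to $\Sigma$ from either side.

On $\Omega_+$ the function $UV-\langle\nabla U,\nabla V\rangle=e^s(U-\partial_sU)$ has vanishing gradient. As $U-V$ is bounded, it follows that $U=e^s+\kappa e^{-s}$ for a constant $\kappa$, and $|\nabla U|=U$ gives $\kappa=0$. Hence $U=V$ and $\partial_\nu U=\partial_\nu V>0$ along $\Sigma$.

On $\Omega$ put $\bar s=\log U$, so that $|\nabla\bar s|=1$ and $\nabla^2\bar s=g-d\bar s^2$ by \eqref{eq:U}. The field $\nabla\bar s$ points strictly inward along $N_0$ and strictly outward along $\Sigma$. Since $\bar s$ is bounded, every flow line runs from $N_0$ to $\Sigma$. The flow thus identifies $\Omega$ with the region between $\{\bar s=s_0\}$ and a graph in $\mathbb{R}\times N_0$, and the Hessian equation gives $g=d\bar s^2+e^{2\bar s}\bar\sigma$ for a metric $\bar\sigma$ on $N_0$. On $\Sigma$ we have $\bar s=s$, and $g$ and $b$ induce the same metric. So $\bar\sigma$ and $\sigma$ pull back to the same metric under the diffeomorphisms $\Sigma\to N_0$ and $\Sigma\to T^2$ given by projection. It follows that $(\Omega,g)$ is isometric to $\{s_0\leq s\leq v\}\subset M_k$.

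For (4), consider the solutions on $(M_L,g_{1/L})$ equal to $e^L$ on $S_L$ and to $0$ on all of $\Sigma_h$. They lie between $0$ and $u_L$, and obey the lower bound in \eqref{eq:barrier}. Along a further subsequence they converge to a solution $u_0=V+O(1)$ which vanishes on $\Sigma_h$ and satisfies $0\leq u_0\leq u$. Comparison with $(1\pm\varepsilon)u_0$ shows that there is only one solution with this growth and these boundary values. The Hopf lemma gives $\partial_\upsilon u_0>0$ on $\Sigma_h$. Moreover $\partial_\upsilon u\geq\partial_\upsilon u_0$ on $N_0$, where both functions vanish. Since $H=0$ on $\Sigma_h$, we conclude from \eqref{eq:main} that
\[
m^S_{BY}(\Sigma)\geq\frac{1}{4\pi}\int_{N_0}\partial_\upsilon u_0\geq\frac{|\Sigma_h^1|}{4\pi}\min_{\Sigma_h}\partial_\upsilon u_0=\mathcal{C}\frac{|\Sigma_h^1|}{16\pi}.\qedhere
\]
\end{proof}

\end{document}
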